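\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\caB}{\mathcal B}

\begin{document}

\title[The noncommutative Laplace--Varadhan lemma]{A short proof of the noncommutative Laplace--Varadhan lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Roeck, Maes, Neto\v{c}n\'y and Rey-Bellet proved a variational formula for the pressure of a quantum spin system perturbed by a polynomial in noncommuting empirical averages. We give a short proof of their theorem in its full generality. It uses no entropy, no infinite-volume states and no de Finetti theorem. The upper bound comes from an operator inequality at a fixed exponent, which Jensen's inequality carries to an exponent equal to the volume. The lower bound comes from a product trial state.
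\end{abstract}

\maketitle

\section{Introduction}

\subsection{Laplace asymptotics}

Let $\mu_N$ be probability measures on a compact subset of $\bbR^2$ that satisfy a large deviation principle with rate function $I$. For continuous $g$, Varadhan's lemma \cite{Var,DZ} gives
\[
\lim_{N\to\infty}\frac1N\log\int e^{Ng}\,d\mu_N=\sup\,(g-I).
\]
When $I$ is convex, the upper bound can be reduced to the case of affine functions. One dominates $g$ by the maximum of finitely many such functions $\ell_1,\dots,\ell_J$ and integrates the inequality
\begin{equation}\label{eq:classical}
e^{Ng}\le\sum_{j=1}^J e^{N\ell_j}.
\end{equation}

\subsection{Mean-field interactions with noncommuting observables}

For quantum spins in a volume of $N$ sites, the integral becomes the partition function
\[
\Tr e^{Nk},\qquad k=-\bar H+G(\bar X,\bar Y).
\]
Here $\bar H$ is a short-range Hamiltonian divided by $N$, the operators $\bar X,\bar Y$ are averages of local observables, and $G$ is a quantization of $g$. The Laplace--Varadhan formula remains true, with $I$ the Legendre transform of the pressure in an external field \cite{DMNR}.

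The argument based on \eqref{eq:classical} breaks down, since $k$ and the operators $k_j=-\bar H+\ell_j(\bar X,\bar Y)$ do not commute. Their commutators are $O(1/N)$, which is not negligible once each operator is multiplied by $N$. It is negligible when they are multiplied by a \emph{fixed} number $q$. Thus $g<\max_j\ell_j$ does imply, for large $N$, that
\begin{equation}\label{eq:idea1}
e^{qk}\le\sum_{j=1}^J e^{qk_j}.
\end{equation}
Our main observation is that this suffices. Jensen's inequality turns \eqref{eq:idea1} into
\begin{equation}\label{eq:idea2}
\Tr e^{Nk}\le J^{N/q}\sum_{j=1}^J\Tr e^{Nk_j}.
\end{equation}
The prefactor adds only $q^{-1}\log J$ to the pressure, and $q$ is arbitrary.

\subsection{Comparison with previous results}

For one-site Hamiltonians and observables, the formula is due to Petz, Raggio and Verbeure \cite{PRV}; Raggio and Werner \cite{RW} treated general mean-field systems. Hiai, Mosonyi, Ohno and Petz \cite{HMOP} proved it for one observable on an interacting chain. The version considered here, with noncommuting observables in any dimension, is Theorem 3.1 of De Roeck, Maes, Neto\v{c}n\'y and Rey-Bellet \cite{DMNR}. Related earlier work includes the approximating Hamiltonian method \cite{BBZKT} and the study of separable interactions by den Ouden, Capel and Perk \cite{OCP}. Bru and de Siqueira Pedra \cite{BP} developed a theory for lattice fermions, whose convex-analytic part is generalized in \cite{BPL}.

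The proof in \cite{DMNR} passes through a variational principle over ergodic states. It needs an extension of \cite{PRV}, St{\o}rmer's de Finetti theorem, affinity and semicontinuity of the mean entropy, ergodicity of averaged block states, the mean ergodic theorem, and the infinite-volume Gibbs variational principle. Dorlas \cite{Dor} recently gave a different proof of the results of \cite{PRV,RW} for matrix algebras, using complex path measures, a Donsker--Varadhan estimate and the Trotter formula. None of these tools is used below.

Closest to our upper bound is the work of Ogata \cite{Oga}. She proves that macroscopic averages are close in norm to exactly commuting matrices, to which \eqref{eq:classical} could be applied. The passage from \eqref{eq:idea1} to \eqref{eq:idea2}, which appears to be new in this context, makes that deep theorem unnecessary. We borrow only its elementary starting point: the averages commute modulo sequences that tend to zero.

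The other ideas are classical. The finite family of affine functions comes from the G\"artner--Ellis upper bound \cite{DZ}. Block product states are also central to \cite{HMOP,DMNR}. The field in our trial state solves the self-consistency equation of a repulsive quadratic interaction, as in \cite{BBZKT}; the same regularization occurs in the proof of Cram\'er's theorem in \cite{DZ}.

\subsection{Outline}

Section \ref{sec:setup} fixes the notation and Section \ref{sec:result} states the theorem. Sections \ref{sec:product} and \ref{sec:lower} prove the lower bound. Sections \ref{sec:upper} and \ref{sec:fixed}, which do not depend on those two, prove the upper bound.

\section{Setup}\label{sec:setup}

\subsection{Hamiltonian and observables}

Each site of $\bbZ^d$ carries a copy of a finite-dimensional Hilbert space. For finite $\La\subset\bbZ^d$, let $\caB_\La$ be the algebra of operators on the tensor product over $\La$. Lattice translations are written $\tau_j$.

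Let $\Phi$ be a translation-invariant interaction of finite range: the $\Phi_A\in\caB_A$, for finite nonempty $A$, are Hermitian, satisfy $\tau_j\Phi_A=\Phi_{A+j}$, and vanish when $\diam A$ is large. Let $X,Y$ be Hermitian operators acting on finite sets $\supp X$, $\supp Y$ that contain the origin. Put
\begin{equation}\label{eq:sums}
H_\La=\sum_{A\subset\La}\Phi_A,\qquad
X_\La=\sum_{j:\,j+\supp X\subset\La}\tau_jX,\qquad
Y_\La=\sum_{j:\,j+\supp Y\subset\La}\tau_jY.
\end{equation}
We call the nonzero summands \emph{terms}. There are constants $\rho,\kappa$ such that each term has a support of diameter at most $\rho$, and the norms of all terms in \eqref{eq:sums} add up to at most $\kappa|\La|$. Also $\|X_\La\|\le|\La|\,\|X\|$ and $\|Y_\La\|\le|\La|\,\|Y\|$.

From now on $\La$ runs through a fixed Van Hove sequence. That is, $N:=|\La|\to\infty$, and the fraction of sites of $\La$ within any fixed distance of its complement tends to zero. Suppressing $\La$, we write
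\[
\bar H=H_\La/N,\qquad \bar X=X_\La/N,\qquad \bar Y=Y_\La/N,\qquad \bar M=(\bar X,\bar Y).
\]
There are $O(N)$ terms, and each commutes with all but a bounded number of the others. Hence
\begin{equation}\label{eq:comm}
\|[\bar H,\bar X]\|+\|[\bar H,\bar Y]\|+\|[\bar X,\bar Y]\|=O(1/N).
\end{equation}

\subsection{Noncommutative polynomials}

Let $g$ be a real polynomial on the rectangle
\[
R=[-\|X\|,\|X\|]\times[-\|Y\|,\|Y\|].
\]
A \emph{symmetric quantization} of $g$ is a complex polynomial $G$ in two noncommuting variables with two properties. It agrees with $g$ at scalar arguments in $R$, and it is unchanged when its words are reversed and its coefficients conjugated. In particular $G(\bar M)$ is Hermitian.

\subsection{Finite-volume states}

For Hermitian $b\in\caB_\La$, define the pressure and the Gibbs state by
\[
P_\La(b)=\frac1N\log\Tr e^{Nb},\qquad
\om_b(\,\cdot\,)=\frac{\Tr(e^{Nb}\,\cdot\,)}{\Tr e^{Nb}}.
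\]
The function $P_\La$ is smooth, and by cyclicity of the trace its differential at $b$ is $\om_b$.

If $\psi$ is a unit vector and $f$ is convex on an interval containing the spectrum of $b$, then Jensen's inequality for the spectral measure reads
\begin{equation}\label{eq:jensen}
f(\langle\psi,b\psi\rangle)\le\langle\psi,f(b)\psi\rangle.
\end{equation}
It implies the Peierls--Bogoliubov inequality: for Hermitian $b,b'$,
\begin{equation}\label{eq:PB}
P_\La(b')\ge P_\La(b)+\om_b(b'-b).
\end{equation}
Indeed, take an orthonormal basis with $b\psi_i=\lambda_i\psi_i$. By \eqref{eq:jensen} and then convexity of the exponential,
\[
\Tr e^{Nb'}\ge\sum_i e^{N\lambda_i}e^{N\langle\psi_i,(b'-b)\psi_i\rangle}
\ge e^{N\om_b(b'-b)}\Tr e^{Nb}.
\]
Using \eqref{eq:PB} in both directions gives
\begin{equation}\label{eq:lip}
|P_\La(b')-P_\La(b)|\le\|b'-b\|.
\end{equation}

For $t=(u,v)\in\bbR^2$, the usual pressure is
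\begin{equation}\label{eq:p}
p(t)=\lim_\La P_\La(-\bar H+t\cdot\bar M)
=\lim_\La\frac1{|\La|}\log\Tr e^{-H_\La+uX_\La+vY_\La}.
\end{equation}
We recall why this limit exists \cite{Isr,Sim}. Tile $\bbZ^d$ by cubes of a fixed side $L$, and keep only the terms that lie inside a tile contained in $\La$. The discarded terms have total norm $O(N/L)+o(N)$, and these tiles cover all but $o(N)$ sites. By \eqref{eq:lip}, the upper and lower limits in \eqref{eq:p} are both within $O(1/L)$ of the pressure of a single cube. As $L$ is arbitrary, they coincide.

\section{Result}\label{sec:result}

\begin{theorem}[{\cite[Theorem 3.1]{DMNR}}]\label{thm:main}
Let $G$ be a symmetric quantization of $g$, and let
\[
I(z)=\sup_{t\in\bbR^2}\bigl(t\cdot z-p(t)\bigr),\qquad z\in\bbR^2.
\]
Then, along every Van Hove sequence,
\begin{equation}\label{eq:main}
\lim_\La\frac1{|\La|}\log\Tr e^{-H_\La+|\La|\,G(\bar X,\bar Y)}
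=\sup_{z\in\bbR^2}\bigl(g(z)-I(z)\bigr).
\end{equation}
In particular, all symmetric quantizations of $g$ give the same limit.
\end{theorem}

\begin{proof}
By \eqref{eq:lip}, $p(u,v)\le p(0)+|u|\,\|X\|+|v|\,\|Y\|$, so $I=+\infty$ outside $R$. Also $I\ge-p(0)$. The right side of \eqref{eq:main} therefore equals
\[
S:=\sup_{z\in R}\bigl(g(z)-I(z)\bigr)<+\infty.
\]
The assertion is that $P_\La(k)\to S$, where
\[
k:=-\bar H+G(\bar M).
\]
The two required inequalities are Lemmas \ref{lem:lower} and \ref{lem:upper}.
\end{proof}

The next two remarks recover the complements to the theorem given in \cite{DMNR}. They are not needed for its proof.

\medskip
\noindent\textbf{Boundary conditions and longer range.}
By \eqref{eq:lip}, one may add to $H_\La$ any Hermitian operator of norm $o(N)$. One may also pass to limits in which $G(\bar M)$ converges in norm, uniformly in $\La$, and $g$ converges uniformly on $R$.

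Further, each of $H_\La,X_\La,Y_\La$ may come from a translation-invariant interaction $\Psi$ with finite norm $\sum_{A\ni0}\|\Psi_A\|/|A|$, these norms replacing $\|X\|$ and $\|Y\|$. By truncation, $p$ still exists and the commutators in \eqref{eq:comm} still tend to zero. Each $\Psi$ contributes at most
\[
\sum_{A\ni0}\frac{\|\Psi_A\|}{|A|}\min\Bigl\{1,\frac{d\diam A}{L}\Bigr\}
\]
per site to the average cutting error in Section \ref{sec:product}, and this tends to zero as $L\to\infty$. The rest of the proof is unchanged. It also applies to any finite number of observables.

\medskip
\noindent\textbf{The formula over ergodic states.}
Let $s$ be the mean entropy and $E_\Phi=\sum_{A\ni0}\Phi_A/|A|$. Theorem 3.2 of \cite{DMNR} writes the limit \eqref{eq:main} as the supremum of
\begin{equation}\label{eq:functional}
g(\om(X),\om(Y))+s(\om)-\om(E_\Phi)
\end{equation}
over ergodic states $\om$. This follows from Theorem \ref{thm:main} and standard facts \cite{Isr,Sim}, as in \cite{HMOP}. On the compact convex set of translation-invariant states, $s$ is affine and upper semicontinuous, and $p(u,v)$ is the maximum of $s(\om)+\om(uX+vY-E_\Phi)$. By Legendre duality, $-I(z)$ is the supremum of $s(\om)-\om(E_\Phi)$ subject to $(\om(X),\om(Y))=z$. So $S$ is the supremum of \eqref{eq:functional} over invariant states. Ergodic states suffice, because every invariant state is a weak$^*$ limit of ergodic states whose mean entropies converge to its own.

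\section{Approximation by product states}\label{sec:product}

We cut $\La$ into cells that are large enough for the cut to be negligible, and small enough for the law of large numbers to hold.

Let $L=\lceil N^{1/(2d)}\rceil$, so that $L\to\infty$ and $L^d/N\to0$. The standard tiling of $\bbZ^d$ by cubes of side $L$ has $L^d$ translates. A given term fails to lie in a single cube for at most a fraction $d\rho/L$ of them. By averaging, there is a translate for which all such terms have total norm at most $d\rho\kappa N/L$. Let $C$ run over the intersections of its cubes with $\La$, and set
\[
\bar H'=\frac1N\sum_CH_C,\qquad
\bar M'=(\bar X',\bar Y')=\frac1N\sum_C(X_C,Y_C).
\]
Then $\|\bar X'\|\le\|X\|$, $\|\bar Y'\|\le\|Y\|$, and
\begin{equation}\label{eq:cut}
\|\bar H-\bar H'\|+\|\bar X-\bar X'\|+\|\bar Y-\bar Y'\|\le d\rho\kappa/L\longrightarrow0.
\end{equation}
For $t\in\bbR^2$, write $\om_t$ for the Gibbs state of $-\bar H'+t\cdot\bar M'$, and let $m_t=\om_t(\bar M')\in R$.

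\begin{lemma}\label{lem:lln}
Uniformly in $t\in\bbR^2$, we have $\om_t(G(\bar M))=g(m_t)+o(1)$.
\end{lemma}

\begin{proof}
The state $\om_t$ is a product over the cells. The variance of $\bar X'$ is therefore at most
\[
N^{-2}\sum_C\|X_C\|^2\le\|X\|^2N^{-2}\sum_C|C|^2\le\|X\|^2L^d/N.
\]
By the Cauchy--Schwarz inequality, for every $B\in\caB_\La$,
\[
|\om_t(B\bar X')-\om_t(B)\,\om_t(\bar X')|\le\|B\|\,\|X\|\,(L^d/N)^{1/2},
\]
and likewise for $\bar Y'$. Removing the factors of each word one at a time gives $\om_t(G(\bar M'))=g(m_t)+o(1)$, uniformly in $t$. Finally, $\|G(\bar M)-G(\bar M')\|\to0$ by \eqref{eq:cut}.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{lemma}\label{lem:lower}
For every $z\in R$, we have $\liminf_\La P_\La(k)\ge g(z)-I(z)$.
\end{lemma}

\begin{proof}
Put $\varphi_\La(t)=P_\La(-\bar H'+t\cdot\bar M')$. By \eqref{eq:PB}, \eqref{eq:cut} and Lemma \ref{lem:lln},
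\begin{equation}\label{eq:trial}
P_\La(k)\ge\varphi_\La(t)+g(m_t)-t\cdot m_t-o(1)
\end{equation}
uniformly in $t$. By \eqref{eq:lip} and \eqref{eq:cut}, $\varphi_\La\to p$ pointwise. The convergence is uniform on bounded sets, since the gradients $\nabla\varphi_\La(t)=m_t$ all lie in $R$.

It remains to choose $t$. Fix $c>0$. The smooth function
\[
t\longmapsto\varphi_\La(t)-t\cdot z+\frac{|t|^2}{2c}
\]
tends to $+\infty$ as $|t|\to\infty$, so it has a minimizer. There the gradient vanishes:
\[
t=c\,(z-m_t).
\]
This $t$ depends on $\La$, but $|t|\le c\diam R$, so $\varphi_\La(t)=p(t)+o(1)$. Moreover $-t\cdot m_t=-t\cdot z+c|z-m_t|^2$. Thus \eqref{eq:trial} becomes
\[
P_\La(k)\ge\bigl[p(t)-t\cdot z\bigr]+\bigl[g(m_t)+c|z-m_t|^2\bigr]-o(1).
\]
The first bracket is at least $-I(z)$. If $\gamma$ is a Lipschitz constant for $g$ on $R$, the second is at least
\[
g(z)-\gamma|z-m_t|+c|z-m_t|^2\ge g(z)-\frac{\gamma^2}{4c}.
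\]
Take the lower limit in $\La$ and then let $c\to\infty$.
\end{proof}

The argument does not require $p$ to be differentiable, so phase coexistence needs no separate treatment.

\section{The upper bound}\label{sec:upper}

\subsection{Reduction to linear interactions}

Fix a real number $a>S$. For each $z\in R$ we have $g(z)<a+I(z)$, so there is a $t\in\bbR^2$ with
\[
g(z)<a+t\cdot z-p(t).
\]
The same $t$ works in a neighbourhood of $z$. By compactness, there are finitely many functions $\ell_j(z)=a+t_j\cdot z-p(t_j)$, $1\le j\le J$, such that
\begin{equation}\label{eq:cover}
g<\max_j\ell_j\qquad\text{on }R.
\end{equation}
Put $k_j=-\bar H+\ell_j(\bar M)$. By the definition of $p$,
\begin{equation}\label{eq:linear}
\lim_\La P_\La(k_j)=a\qquad\text{for each }j.
\end{equation}
The following operator form of \eqref{eq:cover} is proved in Section \ref{sec:fixed}.

\begin{lemma}\label{lem:fixed}
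Fix $q>0$. For all sufficiently large $\La$, we have $e^{qk}\le\sum_{j=1}^Je^{qk_j}$.
\end{lemma}

\subsection{From a fixed exponent to the upper bound}

\begin{lemma}\label{lem:upper}
We have $\limsup_\La P_\La(k)\le S$.
\end{lemma}

\begin{proof}
Fix $q>0$, and take $\La$ so large that $N\ge q$ and Lemma \ref{lem:fixed} applies. Let $\psi$ be a unit eigenvector of $k$, with eigenvalue $\lambda$. Then
\[
e^{q\lambda}\le J\max_j\langle\psi,e^{qk_j}\psi\rangle.
\]
Raise this to the power $N/q$, and apply \eqref{eq:jensen} to the convex function $x\mapsto x^{N/q}$ on $[0,\infty)$:
\[
e^{N\lambda}\le J^{N/q}\max_j\langle\psi,e^{qk_j}\psi\rangle^{N/q}
\le J^{N/q}\sum_j\langle\psi,e^{Nk_j}\psi\rangle.
\]
Summing over an orthonormal eigenbasis of $k$ gives $\Tr e^{Nk}\le J^{N/q}\sum_j\Tr e^{Nk_j}$. By \eqref{eq:linear},
\[
\limsup_\La P_\La(k)\le a+\frac{\log J}{q}.
\]
The number $J$ does not depend on $q$. Let $q\to\infty$, and then $a\downarrow S$.
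\end{proof}

\section{Proof of Lemma \ref{lem:fixed}}\label{sec:fixed}

The bounded sequences $(B_\La)$ with $B_\La\in\caB_\La$ form a unital $C^*$-algebra. Those with $\|B_\La\|\to0$ form a closed ideal; let $\pi$ be the quotient map. The images $\hat h,\hat x,\hat y$ of the sequences $\bar H,\bar X,\bar Y$ are self-adjoint, and they commute by \eqref{eq:comm}.

By Gelfand's theorem, a commutative unital $C^*$-algebra is isometrically $*$-isomorphic to the algebra of continuous functions on a compact space. We may thus regard $\hat h,\hat x,\hat y$ as real continuous functions on a compact space $\Omega$. Since $\|\hat x\|\le\|X\|$ and $\|\hat y\|\le\|Y\|$, the pair $(\hat x,\hat y)$ takes its values in $R$.

Consider the bounded Hermitian sequence $D_\La=\sum_je^{qk_j}-e^{qk}$. As a continuous unital homomorphism, $\pi$ respects polynomials and exponentials. Hence
\[
\pi(D)=e^{-q\hat h}\Bigl(\sum_je^{q\ell_j(\hat x,\hat y)}-e^{qg(\hat x,\hat y)}\Bigr).
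\]
By \eqref{eq:cover} this function is strictly positive, so it has a minimum $\delta>0$ on $\Omega$. Choose a sequence $B$ with $\pi(B)=(\pi(D)-\delta)^{1/2}$. Then $\pi(D-\delta-B^*B)=0$, which means that
\[
\|D_\La-\delta-B_\La^*B_\La\|\longrightarrow0.
\]
As soon as this norm is below $\delta$, we have $D_\La\ge0$. This proves Lemma \ref{lem:fixed} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BBZKT}
N.~N. Bogolyubov Jr., I.~G. Brankov, V.~A. Zagrebnov, A.~M. Kurbatov and N.~S. Tonchev,
Some classes of exactly soluble models of problems in quantum statistical mechanics: the method of the approximating Hamiltonian,
\emph{Russian Math. Surveys} \textbf{39}:6 (1984), 1--50.

\bibitem{BP}
J.-B. Bru and W. de Siqueira Pedra,
Non-cooperative equilibria of Fermi systems with long range interactions,
\emph{Mem. Amer. Math. Soc.} \textbf{224} (2013); arXiv:1902.08047.

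\bibitem{BPL}
J.-B. Bru, W. de Siqueira Pedra and A.~O. Lopes,
Abstract theory of Bogoliubov linearizations with application to nonlinear thermodynamic formalism,
arXiv:2605.23576 (2026).

\bibitem{DZ}
A. Dembo and O. Zeitouni,
\emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DMNR}
W. De Roeck, C. Maes, K. Neto\v{c}n\'y and L. Rey-Bellet,
A note on the non-commutative Laplace--Varadhan integral lemma,
\emph{Rev. Math. Phys.} \textbf{22} (2010), 839--858; arXiv:0808.0293. Theorem numbers refer to the arXiv version.

\bibitem{Dor}
T.~C. Dorlas,
Quantum large deviations,
arXiv:2511.01686 (2025).

\bibitem{HMOP}
F. Hiai, M. Mosonyi, H. Ohno and D. Petz,
Free energy density for mean field perturbation of states of a one-dimensional spin chain,
\emph{Rev. Math. Phys.} \textbf{20} (2008), 335--365; arXiv:0706.4148.

\bibitem{Isr}
R.~B. Israel,
\emph{Convexity in the Theory of Lattice Gases}, Princeton University Press, 1979.

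\bibitem{Oga}
Y. Ogata,
Approximating macroscopic observables in quantum spin systems with commuting matrices,
\emph{J. Funct. Anal.} \textbf{264} (2013), 2005--2033; arXiv:1111.5933.

\bibitem{OCP}
L.~W.~J. den Ouden, H.~W. Capel and J.~H.~H. Perk,
Systems with separable many-particle interactions. II,
\emph{Physica A} \textbf{85} (1976), 425--456.

\bibitem{PRV}
D. Petz, G.~A. Raggio and A. Verbeure,
Asymptotics of Varadhan-type and the Gibbs variational principle,
\emph{Comm. Math. Phys.} \textbf{121} (1989), 271--282.

\bibitem{RW}
G.~A. Raggio and R.~F. Werner,
Quantum statistical mechanics of general mean field systems,
\emph{Helv. Phys. Acta} \textbf{62} (1989), 980--1003.

\bibitem{Sim}
B. Simon,
\emph{The Statistical Mechanics of Lattice Gases}, Vol.~I, Princeton University Press, 1993.

\bibitem{Var}
S.~R.~S. Varadhan,
Asymptotic probabilities and differential equations,
\emph{Comm. Pure Appl. Math.} \textbf{19} (1966), 261--286.

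\end{thebibliography}

\end{document}
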